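\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bt}{\tilde{\mathbf{b}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[An elementary proof of the accretivity criterion]{An elementary proof of the Maz'ya--Verbitsky accretivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an operator $\mathcal L=\dv(A\nabla\cdot)+\mathbf b\cdot\nabla+c$ on $\R^n$ ($n\ge2$) whose coefficients are complex distributions, Maz'ya and Verbitsky described the accretivity of $-\mathcal L$ through the Hodge decomposition of an effective drift. We give a short, self-contained proof of their theorem. The trace inequality for the irrotational part, previously obtained from equilibrium potentials and capacities, is deduced from Plancherel's theorem.
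\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Consider on $\R^n$, $n\ge 2$, the differential operator
\begin{equation}\label{L}
\mathcal L w=\dv(A\nabla w)+\mathbf b\cdot\nabla w+c\,w,
\end{equation}
where the entries of $A=(a_{jk})$, $\mathbf b=(b_j)$ and $c$ are complex distributions. Operators in non-divergence form can also be written in this way, after a change of $\mathbf b$. One calls $-\mathcal L$ \textit{accretive} if
\[
\re\,\langle-\mathcal L w,\overline w\rangle\ge0\quad\text{for all complex-valued } w\in C_0^\infty(\R^n).
\]
Here and below $\langle\cdot,\cdot\rangle$ is the bilinear pairing of distributions with test functions, and $\|\cdot\|$ is the norm of $L^2(\R^n)$.

The main theorem of Maz'ya and Verbitsky \cite[Theorem 2.7]{MV2} gives necessary and sufficient conditions for accretivity, which match up to the size of the constants. It is restated as Theorem \ref{thm-main} below. Its core is the description of the real vector fields $\dd$ that satisfy the \textit{commutator inequality}
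\begin{equation}\label{comm}
|\langle\dd,u\nabla v-v\nabla u\rangle|\le\Lambda\,\|\nabla u\|\,\|\nabla v\|
\quad\text{for all real } u,v\in C_0^\infty(\R^n).
\end{equation}
Such a field has the form $\nabla f+\Div G$, where $G$ is a skew-symmetric matrix in $\BMO$ and $f$ obeys the \textit{trace inequality} $\|h\nabla f\|\le C\Lambda\|\nabla h\|$.

In \cite{MV2} this description is quoted from \cite[Lemma 4.8]{MV1}. The proof in \cite{MV1}, which is outlined in the survey \cite{MV3}, is the only earlier one known to us. For each compact set $e$ it builds a gauge transformation from the logarithm of the equilibrium potential of $e$. Integral estimates of these potentials and a factorization of Sobolev functions lead to the bound $\int_e|\nabla f|^2dx\le C\,{\rm cap}\,(e)$, and Maz'ya's capacitary criterion then yields the trace inequality.

We replace all of this by two observations. First, testing \eqref{comm} on the real and imaginary parts of $h\,e^{i\log|h|}$ shows that each of the two terms in the commutator is bounded separately. Second, once $f$ and $G$ are known to lie in $\BMO$, the divergence and the curl of the field $h\nabla f$ are bounded in the dual Dirichlet norm. Indeed, both are expressed through the form $\langle \dd,h\nabla v\rangle$ and integrals of Jacobians against $f$ and $G$. By Plancherel's theorem, these bounds give the trace inequality. The argument is the same for all $n\ge2$.

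Two known $\BMO$ estimates are needed, and we prove both in Sec.~\ref{sec-bmo}. No capacities, weighted norm inequalities, maximal functions or Hardy space estimates are used.

Several ingredients are borrowed. The reduction to \eqref{comm} is that of \cite{MV2}. The idea of a logarithmic gauge goes back, in this problem, to \cite{MV1}. The particular phase $\frac12\log(h^2+\delta)$ was used for another purpose by Cialdea and Maz'ya \cite[proof of Corollary 1]{CiM}. The passage to $\BMO$ by testing on truncated linear functions follows \cite[Sec.~4]{MV1}. The Jacobian estimate is due to Coifman, Lions, Meyer and Semmes \cite{CLMS}. Our proof of it is a heat flow version of the extension method of \cite{Ch}, \cite{BN}, \cite{LS}, combined with the device known as Uchiyama's lemma (see \cite{PTW}, \cite{Kn}).

\section{Main results}\label{main}

From now on, functions and distributions other than $A$, $\mathbf b$, $c$ and $w$ are real, apart from Fourier transforms. The letters $u,v,h$ denote functions in $C_0^\infty(\R^n)$. We fix $\psi\in C_0^\infty(B(0,1))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,\frac12)$, and put $\psi_N(x)=\psi(x/N)$. Constants denoted by $C$ depend only on $n$ and this fixed cut-off. We write
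\begin{gather*}
(\Div G)_j=\sum_k\partial_kG_{jk},\qquad (\Curl\dd)_{jk}=\partial_kd_j-\partial_jd_k,\\
J_{jk}(u,v)=\partial_ju\,\partial_kv-\partial_ku\,\partial_jv.
\end{gather*}
The sign of $\Curl$ is chosen so that $\Delta=\nabla\dv+\Div\Curl$ on vector fields.

The space $\BMO$ consists of those $g\in L^2_{\rm loc}(\R^n)$ for which
\[
\|g\|_*^2=\sup_B\frac1{|B|}\int_B(g-g_B)^2dx
=\sup_B\frac1{2|B|^2}\int_B\int_B(g(y)-g(z))^2\,dy\,dz
\]
is finite, where $B$ runs over all balls and $g_B$ is the mean of $g$ on $B$. For a skew-symmetric matrix field we set $\|G\|_*=\sum_{j<k}\|G_{jk}\|_*$.

On compactly supported distributions, $\Delta^{-1}$ is convolution with the standard fundamental solution. For other distributions $\beta$ we define, as in \cite{MV1}, \cite{MV2},
\begin{equation}\label{lim}
\Delta^{-1}\partial_k\beta=\lim_{N\to\infty}\Delta^{-1}\partial_k(\psi_N\beta)
\end{equation}
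modulo constants, provided the limit exists weak-$*$ in $\BMO$. Explicitly, this means that the sequence is bounded in $\BMO$ and converges on every test function with zero integral.

\subsection{General accretivity criterion}

Let $A^s$ and $A^c$ be the symmetric and skew-symmetric parts of $A$. Following \cite{MV2}, set
\begin{equation}\label{expr}
P=\re A^s,\quad \bt=\tfrac12\,[\im\mathbf b-\Div(\im A^c)],\quad
\sigma=\re c-\tfrac12\dv(\re\mathbf b),
\end{equation}
and let $Q(h)=\langle P\nabla h,\nabla h\rangle-\langle\sigma,h^2\rangle$. Accretivity depends only on these three quantities.

\begin{prop}\label{prop-id}
For $w=u+iv$,
\begin{equation}\label{id}
\re\,\langle-\mathcal Lw,\overline w\rangle=Q(u)+Q(v)+2\,\langle\bt,u\nabla v-v\nabla u\rangle.
\end{equation}
\end{prop}

\subsection{The commutator inequality}

The next statement says that nothing is gained from cancellation between the two terms in \eqref{comm}.

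\begin{prop}\label{prop-split}
If $\dd\in D'(\R^n)^n$ satisfies \eqref{comm}, then for all $u,v$,
\begin{equation}\label{split}
|\langle\dd,u\nabla v\rangle|\le\tfrac32\,\Lambda\,\|\nabla u\|\,\|\nabla v\|.
\end{equation}
\end{prop}

From it we derive the decomposition found in \cite{MV1}.

\begin{theorem}\label{thm-dec}
If $\dd\in D'(\R^n)^n$, $n\ge2$, satisfies \eqref{comm}, then $f=\Delta^{-1}\dv\dd$ and $G=\Delta^{-1}\Curl\dd$ exist in the sense of \eqref{lim}, and
\begin{equation}\label{hodge}
\dd=\nabla f+\Div G,\qquad \|f\|_*+\|G\|_*\le C\Lambda.
\end{equation}
Moreover, $\nabla f\in L^2_{\rm loc}(\R^n)^n$, and $\|h\nabla f\|\le C\Lambda\,\|\nabla h\|$ for all $h$.
\end{theorem}

\subsection{Main theorem on the entire space}

Assume now that $P$ is uniformly elliptic: it is a measurable matrix function, and for some $0<m\le M<\infty$,
\begin{equation}\label{ell}
m|\xi|^2\le P(x)\xi\cdot\xi\le M|\xi|^2\quad\text{for all }\xi\in\R^n\text{ and a.e. }x.
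\end{equation}

\begin{theorem}[Maz'ya and Verbitsky]\label{thm-main}
Let $n\ge2$, let $\mathcal L$, $P$, $\bt$, $\sigma$ be as in \eqref{L} and \eqref{expr}, and assume \eqref{ell}.

{\rm (i)} Let $-\mathcal L$ be accretive, and assume that for some $K\ge0$,
\begin{equation}\label{lower}
\langle\sigma,h^2\rangle\ge-K\int_{\R^n}P\nabla h\cdot\nabla h\,dx\quad\text{for all }h.
\end{equation}
Then
\begin{equation}\label{rep}
\bt=\nabla f+\Div G,
\end{equation}
where $G\in\BMO^{n\times n}$ is skew-symmetric and
\begin{equation}\label{trace}
\int_{\R^n}|\nabla f|^2h^2\,dx\le\gamma^2\int_{\R^n}|\nabla h|^2dx\quad\text{for all }h.
\end{equation}
One may take $f=\Delta^{-1}\dv\bt$ and $G=\Delta^{-1}\Curl\bt$, with
\[
\gamma+\|G\|_*\le C\,(1+K)\,M.
\]
If $n=2$, then $\nabla f=0$, so that $\bt=(-\partial_2g,\partial_1g)$ with $g=G_{21}\in\BMO$, and $\dv\bt=0$.

{\rm (ii)} Conversely, assume that for some $\epsilon\in(0,1]$,
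\begin{equation}\label{upper}
\langle\sigma,h^2\rangle\le(1-\epsilon^2)\int_{\R^n}P\nabla h\cdot\nabla h\,dx\quad\text{for all }h.
\end{equation}
There is a constant $c_n>0$, depending only on $n$, such that $-\mathcal L$ is accretive whenever \eqref{rep} and \eqref{trace} hold with a skew-symmetric $G$, with $\gamma\ge0$, and with
\[
\gamma+\|G\|_*\le c_n\,m\,\epsilon^2.
\]
In particular, for $n=2$ it suffices that $\bt=(-\partial_2g,\partial_1g)$ with $\|g\|_*\le c_nm\epsilon^2$.
\end{theorem}

\begin{remark}
In \cite{MV2} the dependence of the constants on $n$, $m$ and $M$ is left implicit. The factor $m$ in (ii) is forced by scaling: multiplying $\mathcal L$ by $t>0$ affects neither accretivity nor $\epsilon$, while $m$, $\gamma$ and $G$ are multiplied by $t$.
\end{remark}

\section{Proofs of Propositions \ref{prop-id} and \ref{prop-split}}

\begin{proof}[Proof of Proposition \ref{prop-id}]
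For any skew-symmetric matrix $G$ of distributions,
\begin{equation}\label{skew}
\langle\Div G,u\nabla v\rangle=-\sum_{j,k}\langle G_{jk},\partial_k(u\,\partial_jv)\rangle
=\sum_{j<k}\langle G_{jk},J_{jk}(u,v)\rangle,
\end{equation}
since the second derivatives of $v$ cancel. By definition,
\[
\langle-\mathcal Lw,\overline w\rangle=\sum_{j,k}\langle a_{jk},\partial_kw\,\partial_j\overline w\rangle
-\langle\mathbf b,\overline w\,\nabla w\rangle-\langle c,u^2+v^2\rangle,
\]
where
\begin{align*}
\partial_kw\,\partial_j\overline w&=\partial_ju\,\partial_ku+\partial_jv\,\partial_kv+i\,J_{jk}(u,v),\\
\overline w\,\nabla w&=\tfrac12\nabla(u^2+v^2)+i\,(u\nabla v-v\nabla u).
\end{align*}
Hence the real part equals
\[
Q(u)+Q(v)+\langle\im\mathbf b,u\nabla v-v\nabla u\rangle-\sum_{j,k}\langle\im a_{jk},J_{jk}(u,v)\rangle.
\]
By \eqref{skew}, the last sum is $\langle\Div(\im A^c),u\nabla v-v\nabla u\rangle$.
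\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-split}]
All translates of $\dd$ satisfy \eqref{comm}, and hence so do its mollifications. Since \eqref{split} passes to limits in $D'$, we may assume that $\dd$ is smooth. Given $h$ and $\delta>0$, put
\[
\theta=\tfrac12\log(h^2+\delta),\qquad u=h\cos\theta,\qquad v=h\sin\theta.
\]
Then $u,v\in C_0^\infty(\R^n)$, and
\begin{gather*}
u\nabla v-v\nabla u=h^2\nabla\theta=\frac{h^2}{h^2+\delta}\,h\nabla h,\\
|\nabla u|^2+|\nabla v|^2=|\nabla h|^2+h^2|\nabla\theta|^2\le2|\nabla h|^2.
\end{gather*}
Inserting this in \eqref{comm} and letting $\delta\to0$, we get $|\langle\dd,h\nabla h\rangle|\le\Lambda\|\nabla h\|^2$.

Now let $u,v$ be arbitrary. Applying this bound to $h=u+v$ and $h=u-v$ and subtracting gives
\[
|\langle\dd,u\nabla v+v\nabla u\rangle|\le\Lambda\,(\|\nabla u\|^2+\|\nabla v\|^2).
\]
Together with \eqref{comm}, this proves \eqref{split} when $\|\nabla u\|=\|\nabla v\|=1$, and hence in general.
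\end{proof}

\section{Decomposition of the drift term}\label{sec-dec}

We use the following two estimates, whose proofs are given in Sec.~\ref{sec-bmo}.

\begin{lemma}\label{lem-pot}
Let $\beta\in D'(\R^n)$, $n\ge2$, satisfy $|\langle\beta,\phi\rangle|\le r^{n/2}\|\nabla\phi\|$ for every ball $B(x_0,r)$ and every $\phi\in C_0^\infty(B(x_0,r))$. Then the limit \eqref{lim} exists, is independent of $\psi$, and satisfies $\|\Delta^{-1}\partial_k\beta\|_*\le C$.
\end{lemma}

\begin{lemma}\label{lem-jac}
For $g\in\BMO$ and all $u,v$,
\[
\Big|\int_{\R^n}g\,J_{jk}(u,v)\,dx\Big|\le C\,\|g\|_*\|\nabla u\|\,\|\nabla v\|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
Let $\phi\in C_0^\infty(B(x_0,r))$ and $v(x)=(x-x_0)_j\,\psi\big(\frac{x-x_0}{2r}\big)$. On $B(x_0,r)$ the gradient of $v$ is the $j$-th coordinate vector, and $\|\nabla v\|\le Cr^{n/2}$. So \eqref{split} gives
\[
|\langle d_j,\phi\rangle|=|\langle\dd,\phi\nabla v\rangle|\le C\Lambda\,r^{n/2}\|\nabla\phi\|.
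\]
By Lemma \ref{lem-pot}, $f$ and $G$ exist and $\|f\|_*+\|G\|_*\le C\Lambda$. Derivatives of test functions have zero integral, so we may let $N\to\infty$ in
\[
\psi_N\dd=\nabla\Delta^{-1}\dv(\psi_N\dd)+\Div\Delta^{-1}\Curl(\psi_N\dd).
\]
This proves \eqref{hodge}.

To prove the trace inequality, fix $h$ and consider the compactly supported distribution $V=h\nabla f$. By \eqref{hodge} and \eqref{skew}, for every $v$,
\[
\langle\dv V,v\rangle=-\langle\nabla f,h\nabla v\rangle
=-\langle\dd,h\nabla v\rangle+\sum_{j<k}\int G_{jk}\,J_{jk}(h,v)\,dx.
\]
Also,
\[
\langle(\Curl V)_{jk},v\rangle=\int f\,[\partial_j(h\,\partial_kv)-\partial_k(h\,\partial_jv)]\,dx
=\int f\,J_{jk}(h,v)\,dx.
\]
Thus, by \eqref{split} and Lemma \ref{lem-jac}, if $T$ is $\dv V$ or an entry of $\Curl V$, then
\[
|\langle T,v\rangle|\le\alpha\,\|\nabla v\|,\qquad\text{where }\alpha=C\Lambda\,\|\nabla h\|.
\]
In terms of the unitary Fourier transform, this says that
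\[
\int|\xi|^{-2}|\widehat T|^2\,d\xi\le\alpha^2 .
\]
(Indeed, $\widehat T$ is smooth, and the bound extends to Schwartz functions $v$. Take $\widehat v=\chi|\xi|^{-2}\widehat T$ with an even $\chi\in C_0^\infty(\R^n\setminus\{0\})$, $0\le\chi\le1$, and let $\chi\uparrow1$.) Integrating Lagrange's identity
\[
|\widehat V|^2=\frac{|\xi\cdot\widehat V|^2}{|\xi|^2}+\sum_{j<k}\frac{|\xi_k\widehat V_j-\xi_j\widehat V_k|^2}{|\xi|^2},
\]
we conclude that $V\in L^2(\R^n)^n$ and $\|h\nabla f\|\le C\Lambda\|\nabla h\|$. As $h$ is arbitrary, $\nabla f\in L^2_{\rm loc}(\R^n)^n$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

(i) Put $\Lambda=(1+K)M$. By \eqref{ell} and \eqref{lower}, $Q(h)\le\Lambda\|\nabla h\|^2$. Accretivity and \eqref{id}, applied to $w=tu\pm it^{-1}v$ with $t>0$, give
\[
2\,|\langle\bt,u\nabla v-v\nabla u\rangle|\le\Lambda\,(t^2\|\nabla u\|^2+t^{-2}\|\nabla v\|^2).
\]
Minimizing in $t$, we obtain \eqref{comm} for $\dd=\bt$. Theorem \ref{thm-dec} now yields \eqref{rep} and \eqref{trace}, with the stated formulas and bounds.

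If $n=2$, choose $\zeta\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R>1$ the function $h(x)=\zeta(\log|x|/\log R)$ equals $1$ on $B(0,R)$, so by \eqref{trace},
\[
\int_{B(0,R)}|\nabla f|^2dx\le\frac{2\pi\gamma^2}{\log R}\int_1^2\zeta'(s)^2\,ds.
\]
Letting $R\to\infty$ gives $\nabla f=0$. Hence $\bt=\Div G=(-\partial_2G_{21},\partial_1G_{21})$.

(ii) By \eqref{ell} and \eqref{upper}, $Q(h)\ge m\epsilon^2\|\nabla h\|^2$. By \eqref{rep}, \eqref{trace}, \eqref{skew} and Lemma \ref{lem-jac},
\begin{align*}
|\langle\bt,u\nabla v\rangle|&\le\|u\nabla f\|\,\|\nabla v\|+C\|G\|_*\|\nabla u\|\,\|\nabla v\|\\
&\le(\gamma+C\|G\|_*)\,\|\nabla u\|\,\|\nabla v\|,
\end{align*}
and the same holds with $u$ and $v$ interchanged. Therefore \eqref{id} gives
\[
\re\,\langle-\mathcal Lw,\overline w\rangle\ge\big(m\epsilon^2-2\gamma-2C\|G\|_*\big)\,(\|\nabla u\|^2+\|\nabla v\|^2),
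\]
which is nonnegative if $c_n$ is small enough. \qed

\section{{\rm BMO} estimates}\label{sec-bmo}

It remains to prove the two lemmas of Sec.~\ref{sec-dec}. Neither proof relies on the preceding results.

\begin{proof}[Proof of Lemma \ref{lem-pot}]
The distributions $\psi_N\beta$ satisfy the hypothesis uniformly in $N$. Indeed, if $\phi\in C_0^\infty(B(x_0,r))$, then $\psi_N\phi$ is supported in a ball of radius $\min(r,N)$. By Poincar\'e's inequality $\|\phi\|\le Cr\|\nabla\phi\|$, and because $n\ge2$,
\begin{equation}\label{cut}
|\langle\psi_N\beta,\phi\rangle|\le\min(r,N)^{n/2}\Big(1+\frac{Cr}N\Big)\|\nabla\phi\|\le Cr^{n/2}\|\nabla\phi\|.
\end{equation}

Let $B=B(x_0,r)$, let $a\in C_0^\infty(B)$ have zero integral, and put $z=\Delta^{-1}\partial_ka$. By Plancherel's theorem, $\|\nabla z\|\le\|a\|$. The kernel of $\Delta^{-1}\partial_k$ is a multiple of $x_k/|x|^n$. So the mean value theorem, together with $\int a\,dx=0$ and $\|a\|_{L^1}\le Cr^{n/2}\|a\|$, gives
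\[
|z(x)|+|x-x_0|\,|\nabla z(x)|\le\frac{C\,r^{1+n/2}\|a\|}{|x-x_0|^n},\qquad|x-x_0|\ge2r.
\]
Take a smooth partition of unity $1=\sum_{l\ge0}\chi_l$ with $|\nabla\chi_l|\le C/(2^lr)$, where $\chi_0$ is supported in $B(x_0,4r)$ and $\chi_l$, $l\ge1$, is supported in $\{2^lr\le|x-x_0|<2^{l+2}r\}$. In particular, $\chi_0=1$ on $B(x_0,2r)$. The bounds on $z$ give $\|\nabla(\chi_lz)\|\le C\,2^{-l(1+n/2)}\|a\|$ for all $l\ge0$. By \eqref{cut},
\[
|\langle\psi_N\beta,\chi_lz\rangle|\le C\,2^{-l}\,|B|^{1/2}\|a\|.
\]
Consequently $F_N=\Delta^{-1}\partial_k(\psi_N\beta)$ satisfies
\begin{equation}\label{dual}
\langle F_N,a\rangle=-\sum_{l\ge0}\langle\psi_N\beta,\chi_lz\rangle,\qquad
|\langle F_N,a\rangle|\le C\,|B|^{1/2}\|a\|.
\end{equation}
By dominated convergence, $\langle F_N,a\rangle$ tends to $-\sum_l\langle\beta,\chi_lz\rangle$, which does not involve $\psi$. Thus, if $\phi_0$ is a fixed test function with integral $1$, then $F_N-\langle F_N,\phi_0\rangle$ converges in $D'(\R^n)$ to a distribution $F$, which also obeys the bound in \eqref{dual}. By the Riesz representation theorem, this bound means that on $B$ each of $F_N$ and $F$ is a constant plus a function of $L^2(B)$-norm at most $C|B|^{1/2}$. Hence $\|F_N\|_*\le C$ and $\|F\|_*\le C$.
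\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-jac}]
Write $J=J_{jk}$, and assume $\|g\|_*\le1$. Neither truncating $g$ at the levels $\pm N$ nor mollifying it increases $\|g\|_*$. So we may assume that $g$ is smooth, and bounded together with each of its derivatives. Let $g_t=e^{t\Delta}g=p_t*g$, where $p_t$ is the heat kernel, and use the same notation for other functions. Since $u_t$ and $v_t$ are Schwartz functions, the integrations by parts below produce no boundary terms in $x$.

Consider
\begin{align*}
\rho(x,t)&=1+(g^2)_t(x)-g_t(x)^2\\
&=1+\tfrac12\iint p_t(x-y)\,p_t(x-z)\,(g(y)-g(z))^2\,dy\,dz.
\end{align*}
With $B_s=B(x,2\sqrt{st})$ we have
\[
p_t(x-y)\,p_t(x-z)\le(4\pi t)^{-n}\int_0^\infty\mathbf 1_{B_s}(y)\,\mathbf 1_{B_s}(z)\,e^{-s}ds.
\]
Hence $1\le\rho\le1+(4\pi t)^{-n}\int_0^\infty|B_s|^2e^{-s}ds=C$. Moreover, $(\partial_t-\Delta)\rho=2|\nabla g_t|^2$. For any $\phi\in C_0^\infty(\R^n)$, the chain rule now gives
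\[
(\partial_t-\Delta)\frac{\phi_t^2}\rho=-\frac{2\,\phi_t^2\,|\nabla g_t|^2}{\rho^2}-2\rho\,\Big|\nabla\frac{\phi_t}\rho\Big|^2,
\qquad(\partial_t-\Delta)\phi_t^2=-2|\nabla\phi_t|^2.
\]
Integrating over $\R^n\times(0,T)$ and letting $T\to\infty$, we obtain
\begin{equation}\label{energy}
\int_0^\infty\!\!\int\phi_t^2\,|\nabla g_t|^2\,dx\,dt\le C\|\phi\|^2,\qquad
\int_0^\infty\!\!\int|\nabla\phi_t|^2\,dx\,dt\le\tfrac12\|\phi\|^2.
\end{equation}

Let $I(t)=\int g_t\,J(u_t,v_t)\,dx$. Then $|I(t)|\le\|g\|_{L^\infty}\|\nabla u_t\|\,\|\nabla v_t\|\to0$ as $t\to\infty$. Integration by parts shows that $\int g\,J(u,v)\,dx$ is unchanged by cyclic permutations of its three arguments. Therefore
\[
I'(t)=\int\big[-\nabla g_t\cdot\nabla J(u_t,v_t)+\Delta u_t\,J(v_t,g_t)+\Delta v_t\,J(g_t,u_t)\big]\,dx,
\]
and so
\[
|I(0)|\le C\int_0^\infty\!\!\int|\nabla g_t|\,\big(|\nabla u_t|\,|\nabla^2v_t|+|\nabla v_t|\,|\nabla^2u_t|\big)\,dx\,dt.
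\]
Apply the Cauchy--Schwarz inequality and then \eqref{energy}, with $\phi$ running over the first derivatives of $u$ and $v$. This gives $|I(0)|\le C\|\nabla u\|\,\|\nabla v\|$.
\end{proof}

\end{document}
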